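\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\quad\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\Mi}{Mi}
\DeclareMathOperator{\Max}{Max}
\newcommand\eps{\varepsilon}
\newcommand\spn[1]{\langle #1\rangle}

\begin{document}
\title[Congruence lattices beyond the plane]{Congruence lattices of semimodular lattices beyond the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2016, G.~Gr\"atzer asked for a description of the congruence lattices of planar semimodular lattices with no diamond sublattice $M_3$. We answer the corresponding question in higher dimensions, up to a factor of two in the dimension. With a finite distributive lattice $D$ we associate a chromatic number $\chi$. Every diamond-free semimodular lattice with congruence lattice $D$ has order dimension at least $\chi$, and if $\chi$ is finite, we construct one whose join-irreducible elements are covered by $\max\{6,2\chi\}$ chains. If diamonds are allowed, then three-dimensional rectangular lattices already represent every nontrivial $D$. Finally, an $n$-element lattice whose join-irreducible elements are covered by $k$ chains has a congruence-preserving semimodular extension that needs only $k+2$ chains and has at most $n^{3k+6}$ elements.
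\end{abstract}

\maketitle

\section{Introduction}
Lattices and posets are finite throughout. The \emph{join-width} $w(L)$ of a lattice $L$ is the least number of chains covering the poset $\Ji L$ of its join-irreducible elements. It is an upper bound for the order dimension $\dim L$. A lattice is \emph{diamond-free} if $M_3$ is not a sublattice of it. The \emph{slim} semimodular lattices are those of join-width at most two; equivalently, they are the planar diamond-free ones.

G.~Gr\"atzer, H.~Lakser, and E.\,T.~Schmidt~\cite{GLS} represented all finite distributive lattices as congruence lattices of planar semimodular lattices. Their construction depends on inserting many diamonds, and G.~Gr\"atzer~\cite[Problem 1]{Gfork} asked what can be represented without them. By G.~Gr\"atzer and E.~Knapp~\cite{GK}, it suffices to consider slim rectangular lattices. G.~Cz\'edli~\cite{Cdiag} developed the theory of rectangular extensions and of their diagrams, which led to the lamps of \cite{Clamps}. Infinitely many necessary conditions are now known, together with a slow decision algorithm; see G.~Cz\'edli~\cite{Clamps,Cnotes,Creduce} and G.~Cz\'edli and G.~Gr\"atzer~\cite{CG}.

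Outside the plane, the known theorems give no control over the dimension. K.~Adaricheva, R.~Freese, and J.\,B.~Nation~\cite{AFN} showed, in dual form, that a distributive lattice $D$ is the congruence lattice of a diamond-free semimodular lattice iff every non-maximal element of $\Ji D$ is below at least two maximal ones. G.~Cz\'edli and E.\,T.~Schmidt~\cite{CS} represented every $D$ by a semimodular lattice whose join-irreducible elements form unboundedly many disjoint chains of size at most two. G.~Gr\"atzer and E.\,T.~Schmidt~\cite{GS} proved that every lattice has a congruence-preserving semimodular extension.

\subsection*{Target}
Our main goal is to find out what happens between the plane, with its infinitely many conditions, and unbounded dimension, with its single condition. We show that the least dimension of a diamond-free semimodular lattice with a given congruence lattice is determined by the chromatic number of a hypergraph, within a factor of two as soon as this number is at least three. In particular, no fixed dimension suffices, and the only planar restriction that we need to keep in dimension six is 2-colorability.

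The second goal is to show that diamonds remove this obstacle. The three-dimensional analogues of slim rectangular lattices represent all distributive lattices, and every lattice can be made semimodular, with the same congruences, at the price of two additional chains. The planar problem itself is not addressed here.

\subsection*{Outline}
Section~\ref{s:main} states the results. Section~\ref{s:prep} gives a method of building semimodular lattices with prescribed congruences. The main theorem is proved in Section~\ref{s:free}. Section~\ref{s:rect} deals with rectangular lattices, and Section~\ref{s:ext} with extensions.

\subsection*{Method}
In place of diagrams, we use sums of subspaces taken from a few flags. Forcing one congruence below another is easy. The difficulty is that putting unrelated join-irreducible elements into one chain tends to create unwanted forcing. We prevent this by inserting ``guards'', which can be reached only through everything that precedes them. The guards must in turn be given the right congruence. For this we use a word together with its reverse, a device modeled on the lamps of \cite{Clamps}.

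\subsection*{Prerequisites}
Basic lattice theory and linear algebra are sufficient. The two other results that we use are stated as \eqref{e:anti} and in the proof of Corollary~\ref{c:main}.

\section{The main results}\label{s:main}
An \emph{edge} of a lattice is a prime interval. The join-irreducible congruences are exactly the congruences generated by edges. We say that $L$ \emph{represents} a poset $P$ if $\Ji(\Con L)\cong P$. For a distributive lattice $D$, representing $\Ji D$ is the same as having $\Con L\cong D$.

\begin{definition}
For a nonempty poset $P$, let $\chi(P)$ be the least $k$ such that the set $\Max P$ of maximal elements can be split into $k$ classes with the following property: every non-maximal element is below maximal elements from at least two different classes. If there is no such $k$, then $\chi(P)=\infty$.
\end{definition}

Thus $\chi(P)$ is the chromatic number of the hypergraph on $\Max P$ whose hyperedges are the sets $\{a\in\Max P:a>\beta\}$, for non-maximal $\beta$.

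\begin{theorem}\label{t:main}
Let $P$ be a nonempty poset.
\begin{enumeratei}
\item If a diamond-free semimodular lattice $L$ represents $P$, then
\[\chi(P)\le\dim L\le w(L).\]
\item If $\chi(P)<\infty$, then $P$ is represented by a diamond-free semimodular lattice $L$ with
\[w(L)\le\max\{6,\,2\chi(P)\}.\]
\end{enumeratei}
\end{theorem}

The condition of \cite{AFN} is $\chi(P)<\infty$. For slim lattices, part (i) gives $\chi(P)\le2$, which also follows from the bipartite and the dioecious maximal elements properties of \cite{Clamps}. Diamond-free semimodular lattices are the duals of the lattices of convex geometries, and $w(L)$ is then the convex dimension. So the theorem also estimates the least convex dimension of a convex geometry with a given congruence lattice.

\begin{corollary}\label{c:main}
Let ``dimension'' mean either order dimension or join-width.
\begin{enumeratei}
\item A class of nonempty posets can be represented by diamond-free semimodular lattices of bounded dimension iff $\chi$ is bounded on it.
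\item For each fixed $d\ge6$, it is NP-hard to decide whether a poset is represented by a diamond-free semimodular lattice of dimension at most $d$.
\end{enumeratei}
\end{corollary}

\begin{proof}
Part (i) is immediate. By I.~Dinur, O.~Regev, and C.~Smyth~\cite{DRS}, it is NP-hard to distinguish 2-colorable 3-uniform hypergraphs from those that are not $d$-colorable. Turn a hypergraph into a poset by placing each hyperedge below its vertices. By Theorem~\ref{t:main}, dimension six suffices in the first case, and dimension $d$ does not suffice in the second.
\end{proof}

A semimodular lattice $L$ is a \emph{$k$-dimensional rectangular lattice} if $\Ji L$ is the union of $k$ nonempty chains such that elements of different chains are incomparable. This notion is due to E.\,T.~Schmidt; see G.~Cz\'edli~\cite{Clower}. For $k=2$, we obtain the slim rectangular lattices.

\begin{theorem}\label{t:rect}
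Every distributive lattice with more than one element is isomorphic to the congruence lattice of a three-dimensional rectangular lattice.
\end{theorem}

Recall that $L$ is a \emph{congruence-preserving extension} of its sublattice $K$ if every congruence of $K$ has exactly one extension to $L$.

\begin{theorem}\label{t:ext}
Let $K$ be a lattice with $n\ge2$ elements, and let $k=w(K)$.
\begin{enumeratei}
\item $K$ has a congruence-preserving semimodular extension $L$ with $w(L)\le k+2$ and $|L|\le n^{3k+6}$.
\item $K$ has a congruence-preserving semimodular extension with at most $n\cdot4^n$ elements.
\item $K$ has a congruence-preserving diamond-free semimodular extension iff $K$ is meet-semidistributive.
\end{enumeratei}
\end{theorem}

Parts (i) and (ii) strengthen the theorem of \cite{GS}. Without the requirement on congruences, part (iii) is due, in dual form, to K.~Adaricheva, V.\,A.~Gorbunov, and V.\,I.~Tumanov~\cite{AGT}.

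\begin{remark}
Every extension $L$ of $K$ has $w(L)\ge w(K)$. Indeed, send each $p\in\Ji L$ with $p\le1_K$ to the least element of $K$ above $p$. This map is order-preserving, and its range includes $\Ji K$.

Exponential size cannot be avoided in part (ii). Let $K$ consist of a chain $0\prec c_1\prec\dots\prec c_r$ and further atoms $a_i\prec c_i$ for $2\le i\le r$. Then $n=2r$. Put $a_1=c_1$. In a semimodular extension, choose $p_i$ with $0_K\prec p_i\le a_i$. Since $a_i\wedge c_{i-1}=0_K$ for $i\ge2$, we have $p_i\nleq p_1\vee\dots\vee p_{i-1}$. By semimodularity, the join of any $s$ of the $p_i$ has height $s$ over $0_K$. This gives $2^{n/2}$ distinct elements.
\end{remark}

We do not know whether the factor $2$ in Theorem~\ref{t:main}(ii), or the summand $2$ in Theorem~\ref{t:ext}(i), can be lowered.

\section{Preparations for the proofs}\label{s:prep}
Let $P$ be a poset, and let $V=\bigoplus_{\alpha\in P}V_\alpha$ be a finite-dimensional rational vector space with all $V_\alpha$ nonzero. The nonzero vectors of $V_\alpha$ are said to have \emph{color} $\alpha$. The projection of $V$ onto $\bigoplus_{\beta\ge\alpha}V_\beta$ is denoted by $\pi_\alpha$.

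\begin{definition}\label{d:gen}
A \emph{generating system} is a finite sequence of subspaces, called \emph{generators}, whose sum is $V$ and each of which is given in the form
\[G=G^-+\spn{v_G}.\]
Here $G^-$ is a possibly empty sum of earlier generators, and the \emph{last vector} $v_G$ has a color, denoted by $c(G)$. The \emph{lattice of the system} is the set $L$ of all sums of generators, including $0$, ordered by inclusion. A generator $G$ is \emph{guarded} if
\[
\text{for all }x\in L,\qquad \pi_{c(G)}(G)\subseteq x\ \Longrightarrow\ G\subseteq x.
\]
\end{definition}

The join in $L$ is the sum, and $x\wedge y$ is the sum of the generators contained in $x\cap y$. Every join-irreducible element is a generator. Every $x\in L$ is the direct sum of its components $x\cap V_\alpha$.

\begin{lemma}\label{l:sm}
In $L$, we have $x\prec y$ iff $x\subset y$ and $\dim y=\dim x+1$. Consequently, $L$ is semimodular.
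\end{lemma}

\begin{proof}
Let $x\subsetneq y$, and take the first generator $G$ with $G\subseteq y$ and $G\nsubseteq x$. Then $G^-\subseteq x$, so $x+G\subseteq y$ has dimension $\dim x+1$.
\end{proof}

Hence the endpoints of an edge differ in exactly one component. Its index is the \emph{color of the edge}. Part (i) of the next lemma is the form of the Jordan--H\"older theorem found by G.~Gr\"atzer and J.\,B.~Nation~\cite{GN}.

\begin{lemma}\label{l:col}
Let $L$ be the lattice of a generating system.
\begin{enumeratei}
\item Let $z_0\prec z_1\prec\cdots$ be a maximal chain, let $x\prec y$, and let $i$ be least with $y\subseteq x+z_i$. Then $[x,y]$ and $[z_{i-1},z_i]$ have the same color and generate the same congruence.
\item Assume that all generators are guarded. If $\mathfrak p$ and $\mathfrak q$ are edges of colors $\alpha$ and $\beta$, and $\con(\mathfrak q)\le\con(\mathfrak p)$, then $\beta\le\alpha$.
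\item Assume, in addition, that all edges of color $\alpha$ generate the same congruence $\gamma_\alpha$, and that $\gamma_\beta\le\gamma_\alpha$ whenever $\beta<\alpha$. Then $L$ represents $P$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Both edges in (i) are up-perspective to the edge $[x+z_{i-1},x+z_i]$.

To prove (ii), let $\Gamma(x)$ be the set of generators $G\subseteq x$ with $c(G)\ge\beta$. If $c(G)\ngeq\beta$, then $\pi_\beta(G)=\pi_\beta(G^-)$. So, by induction along the system,
\[\pi_\beta(x)=\sum_{G\in\Gamma(x)}\pi_\beta(G).\]
Conversely, if $c(G)\ge\beta$, then $G\subseteq x$ iff $\pi_{c(G)}(G)\subseteq\pi_\beta(x)$, because $G$ is guarded. Thus $\pi_\beta$ and $\Gamma$ have the same kernel on $L$. The first map preserves joins, and the second turns meets into intersections. Hence the kernel is a congruence. It collapses exactly the edges whose color is not $\ge\beta$. It does not collapse $\mathfrak q$, so it does not collapse $\mathfrak p$, and $\alpha\ge\beta$.

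Every color occurs on some edge, so (iii) follows from (ii).
\end{proof}

An \emph{antimatroid} is a family of subsets of a finite set of \emph{letters} that contains $\emptyset$, is closed under unions, and in which every nonempty member $X$ has a letter $e$ such that $X-e$ is a member. The members are called \emph{feasible}. We write $X+e$ and $X-e$ for adding and deleting a letter. The following equivalence goes back to R.\,P.~Dilworth~\cite{Dil} and P.\,H.~Edelman~\cite{Ed}; see also G.~Cz\'edli~\cite{Ccoord}.
\begin{equation}\label{e:anti}
\parbox{10.5cm}{A lattice is diamond-free and semimodular iff it is meet-semidistributive and semimodular iff it is isomorphic to an antimatroid.}
\end{equation}

We regard letters as basis vectors, and sets of letters as the subspaces they span. Then the lemmas above apply to antimatroids. Every edge has the form $[X,X+e]$. Two edges $[X,X+e]$ and $[Y,Y+e]$ are up-perspective to $[X\cup Y,(X\cup Y)+e]$. Therefore,
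\begin{equation}\label{e:letter}
\text{all edges with the same letter $e$ generate the same congruence, $\gamma_e$.}
\end{equation}

\section{Diamond-free lattices and the proof of Theorem~\ref{t:main}}\label{s:free}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
We may assume that $L$ is an antimatroid in which every letter occurs, and that $P=\Ji(\Con L)$. Call a letter $a$ \emph{prime} if there is a least feasible set $p_a$ containing it. In this case, $X\mapsto X\cap\{a\}$ is a lattice homomorphism. Its kernel collapses exactly the edges with letters other than $a$. Hence $\gamma_a\nleq\gamma_e$ for all $e\ne a$. So distinct prime letters give distinct maximal elements of $P$.

For $\beta\in P$, let $\theta$ be the largest congruence with $\beta\nleq\theta$, and let $E_\beta=\{e:\gamma_e\ge\beta\}$. Then $L/\theta$ is subdirectly irreducible, and $\theta$ collapses exactly the edges with letters outside $E_\beta$. Taking maximal chains from $X$ and from $Y$ to $X\cup Y$, we see that $\theta$ is the kernel of $X\mapsto X\cap E_\beta$. So this map is a lattice homomorphism onto an antimatroid $Q\cong L/\theta$. If $\{a\}$ is an atom of $Q$, then the feasible sets containing $a$ form a filter of $L$. Thus $a$ is prime, and $\gamma_a\ge\beta$. In particular, $a\mapsto\gamma_a$ is a bijection from the prime letters onto $\Max P$.

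Suppose that $\beta$ is not maximal. Then $E_\beta$ also contains a non-prime letter, so $|Q|>2$. If $Q$ had only one atom, it would be a glued sum of two nontrivial lattices, and it would not be subdirectly irreducible. So $Q$ has two atoms, $\{a\}$ and $\{b\}$. Each of $a$ and $b$ belongs to a feasible set that omits the other. Hence $p_a$ and $p_b$ are incomparable, while $\beta<\gamma_a$ and $\beta<\gamma_b$.

Consequently, any partition of the sets $p_a$ into chains has at least $\chi(P)$ blocks. By Dilworth's chain decomposition theorem, these sets include an antichain $p_1,\dots,p_r$ with $r=\chi(P)$. Let $q_j=\bigcup_{i\ne j}p_i$. Then $p_i\subseteq q_j$ iff $i\ne j$. A linear extension of $L$ can place $q_i$ below $p_i$ for at most one $i$, so $\dim L\ge r$.

Finally, if $\Ji L$ is covered by chains $C_1,\dots,C_w$, then counting the elements of each $C_i$ below $x$ gives an order embedding of $L$ into a product of $w$ chains.
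\end{proof}

\subsection{The construction}
Let $k=\max\{3,\chi(P)\}$. Split $\Max P$ into classes $A_i$, $i\in\mathbb Z_k$, as in the definition of $\chi(P)$; some classes may be empty. List each class in a fixed order, and let $N=P\setminus\Max P$.

We say that $\beta\in N$ \emph{meets} $i$ if some element of $A_i$ is above $\beta$. Let $\ell_i(\beta)$ be the position in $A_i$ of the last such element, and let $\ell_i(\beta)=0$ if there is none. Define a linear order $<_i$ on $N$ by comparing the vectors
\[(\ell_{i-1}(\beta),\ell_{i-2}(\beta),\dots,\ell_{i-k}(\beta))\]
lexicographically. Ties are broken by a fixed linear order, the same for all $i$, in which $\alpha$ precedes $\beta$ whenever $\alpha>\beta$ in $P$.

\begin{definition}
The \emph{stations of class $j$} form the following list. Go through the elements $a\in A_j$ in their order. For each of them, write down $a$, and then the pairs $(a,\beta)$ with $\beta<a$ in increasing $<_j$-order of $\beta$.

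\emph{Track $i$} is the concatenation of the lists of classes $i+1,i+2,\dots,i-1$. It has no station of class $i$. The list of class $i+1$ is its \emph{front part}.

If $\beta$ meets $i$, then the \emph{host} of $(i,\beta)$ is the last station of the form $(b,\beta)$ on track $i$. It exists because $\beta$ meets another class too. The pair $(i,\beta)$ is \emph{early} if its host is in the front part, that is, if $\beta$ meets only $i$ and $i+1$.
\end{definition}

\begin{lemma}\label{l:ord}
Let $\alpha,\beta,\beta'\in N$.
\begin{enumeratei}
\item If $\alpha>\beta$, then $\alpha<_i\beta$ for all $i$.
\item If $\beta'<_i\beta$ and both meet $i$, then the host of $(i,\beta')$ precedes the host of $(i,\beta)$.
\end{enumeratei}
\end{lemma}

\begin{proof}
If $\alpha>\beta$, then $\ell_j(\alpha)\le\ell_j(\beta)$ for all $j$, which gives (i).

In (ii), let the hosts be $(b',\beta')$ and $(b,\beta)$. The elements $b'$ and $b$ correspond to the first nonzero entries of the two vectors. So either $b'$ precedes $b$ on the track, or $b'=b\in A_h$ for some $h$. In the second case, the entries $\ell_{i-1},\dots,\ell_h$ of the two vectors agree. Moving these entries to the end shows that $\beta'<_h\beta$, as required.
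\end{proof}

Since $k\ge3$, the pairs $(i,\alpha)$ and $(i+1,\alpha)$ cannot both be early. So for each $\alpha\in N$, we can fix two different classes $s(\alpha)$ and $r(\alpha)$, both met by $\alpha$, such that $(s(\alpha),\alpha)$ is not early. Every class met by $\alpha$ is met by each $\beta<\alpha$. Therefore,
\begin{equation}\label{e:early}
\text{if $\beta<\alpha$ and $(r(\alpha),\beta)$ is early, then $s(\alpha)=r(\alpha)+1$.}
\end{equation}

We use the following letters.
\begin{itemize}
\item Each $a\in\Max P$ is a letter of color $a$.
\item For $\beta<a\in\Max P$, there are letters $u_{a,\beta}$ and $v_{a,\beta}$ of color $\beta$.
\item If $\beta$ meets $i$ and $(i,\beta)$ is not early, there is a letter $g_{i,\beta}$ of color $\beta$.
\item For $\beta<\alpha\in N$, there is a letter $f_{\alpha,\beta}$ of color $\beta$.
\end{itemize}
Suppose that $\beta$ meets $i$. The \emph{core} $C_{i,\beta}$ is a word that lists, in any order, the letters $u_{a,\beta}$ and $v_{a,\beta}$ with $a\in A_i$ and the letters $f_{\alpha,\beta}$ with $r(\alpha)=i$. The \emph{tail} $F_{i,\beta}$ is empty unless $i=s(\beta)$. In that case, it lists the letters $f_{\beta,\delta}$, $\delta<\beta$, in increasing $<_{r(\beta)}$-order of $\delta$. Let
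\[
W_{i,\beta}=g_{i,\beta}\,C_{i,\beta}\,F_{i,\beta}
\qquad\text{and}\qquad
W'_{i,\beta}=g_{i,\beta}\,C_{i,\beta}^{\mathrm{rev}},
\]
where ``rev'' reverses the word, and $g_{i,\beta}$ is omitted if $(i,\beta)$ is early. Note that the word of an early pair is just its core. We also treat words as sets of letters.

The \emph{content} of a station $a$ is $\{a\}$. The content of $(a,\beta)$ consists of $u_{a,\beta}$ and $v_{a,\beta}$, together with $W_{i,\beta}$ if this station is the host of an early pair $(i,\beta)$. For a station $S$ on track $i$, let $T_i(S)$ be the union of the contents of the stations before $S$ and of those words $W_{i,\beta}$ whose hosts are before $S$.

\begin{definition}\label{d:L}
The \emph{generators on track $i$} are the following sets.
\begin{enumerate}[\quad\upshape(A)]
\item For a station $S=a$ in the front part: $T_i(S)+a$.
\item For a station $S=(a,\beta)$ in the front part: $T_i(S)+u_{a,\beta}$ and $T_i(S)+v_{a,\beta}$.
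\item For the host $S=(b,\beta)$ of $(i,\beta)$: the set $T_i(S)+u_{b,\beta}$ together with a nonempty initial segment of $W_{i,\beta}$, and the set $T_i(S)+v_{b,\beta}$ together with a nonempty initial segment of $W'_{i,\beta}$.
\end{enumerate}
The letter added last is the \emph{last letter} of the generator. Let $L$ be the family of all unions of generators from all tracks.
\end{definition}

\begin{lemma}\label{l:anti}
$L$ is an antimatroid with $w(L)\le2k$. Distinct generators with the same last letter are incomparable.
\end{lemma}

\begin{proof}
Let $S=(b,\beta)$ be the host of $(i,\beta)$. We claim that
\begin{equation}\label{e:new}
T_i(S)\text{ contains neither }u_{b,\beta}\text{, nor }v_{b,\beta}\text{, nor a letter of }W_{i,\beta}.
\end{equation}
The colors of all these letters meet $i$. A word $W_{h,\delta}$ with $h\ne i$ contributes to $T_i(S)$ only if $(h,\delta)$ is early and $i\ne h+1$. Its letters then have color $\delta$, which does not meet $i$. The words $W_{i,\delta}$ are pairwise disjoint, and the letters $u_{a,\delta},v_{a,\delta}$ in them have $a\in A_i$. Since track $i$ has no station of class $i$, \eqref{e:new} follows.

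Thus the last letter of a generator of type (C) is a new element of it, and this is clear for types (A) and (B). Every station is in the front part of some track. It follows that $T_i(S)$ is a union of generators for every station $S$, and so are $T_i(S)+u_{b,\beta}$ and $T_i(S)+v_{b,\beta}$ if $S=(b,\beta)$. So deleting the last letter of a generator leaves a union of smaller generators. Hence $L$ is an antimatroid, and the generators, listed by size, form a generating system.

At one station, the generators form at most two chains. They are contained in all generators at later stations of the same track. Hence each track needs at most two chains, and $w(L)\le2k$.

It remains to compare generators with the same last letter. Only one generator ends with a given $a\in\Max P$. Two generators at the same host $(b,\beta)$ with the same last letter are incomparable: by \eqref{e:new}, exactly one of them contains $u_{b,\beta}$, and only the other contains $v_{b,\beta}$. This settles the letters $g_{i,\beta}$.

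For $a\in A_i$, the letter $u_{a,\beta}$ ends one generator of type (B) and two generators at the host $(b,\beta)$ of $(i,\beta)$. The former contains $a$ but not $b$, and the latter contain $b$ but not $a$. The same holds for $v_{a,\beta}$.

Finally, $f_{\alpha,\beta}$ ends one generator on track $s=s(\alpha)$ and two at the host of $(r(\alpha),\beta)$. The former contains $g_{s,\alpha}$, which occurs on no other track. The latter contain the elements of $A_s$ above $\beta$, which do not occur on track $s$.
\end{proof}

Taking a smallest generator inside $X$ that contains $e$, we see that
\begin{equation}\label{e:last}
\text{if $e\in X\in L$, then $X$ includes a generator with last letter $e$.}
\end{equation}

\subsection{The congruences of $L$}
The orders $<_j$ were chosen for the sake of the next lemma.

\begin{lemma}\label{l:key}
Let $\beta<a\in A_j$, and let $H$ be the host of $(j,\beta)$. Then $T_j(H)$ includes the content of every station $(a,\beta')$ with $\beta'<_j\beta$.
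\end{lemma}

\begin{proof}
By Lemma~\ref{l:ord}(ii), the host $H'$ of $(j,\beta')$ precedes $H$. So $T_j(H)$ includes $W_{j,\beta'}$, which contains $u_{a,\beta'}$ and $v_{a,\beta'}$.

The content has further letters only if $(a,\beta')$ is the host of the early pair $(j-1,\beta')$. These are the letters of $C_{j-1,\beta'}$. For $a'\in A_{j-1}$, the letters $u_{a',\beta'}$ and $v_{a',\beta'}$ belong to a station of track $j$ that is not after $H'$. So they are in $T_j(H)$. For a letter $f_{\alpha,\beta'}$ with $r(\alpha)=j-1$, \eqref{e:early} gives $s(\alpha)=j$. So this letter is in $W_{j,\alpha}$, whose host precedes $H'$ by Lemma~\ref{l:ord}.
\end{proof}

\begin{lemma}\label{l:guard}
All generators in Definition~\ref{d:L} are guarded.
\end{lemma}

\begin{proof}
Let $e$ be the last letter of $G$, and suppose that $X\in L$ contains every letter of $G$ whose color is $\ge c(G)$. By \eqref{e:last}, $X$ includes a generator $G'$ with last letter $e$. We may assume that $G'\ne G$. So $G$ is not of type (A).

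Let $G$ be of type (B), at the station $(a,\beta)$ with $a\in A_j$. Since $a>\beta$, we have $a\in X$. Hence $X$ includes the unique generator ending with $a$. The rest of $G-e$ consists of the contents of the stations $(a,\beta')$ with $\beta'<_j\beta$. Now $G'$ is at the host of $(j,\beta)$, so it includes these contents by Lemma~\ref{l:key}. Thus $G\subseteq X$.

Let $G$ be of type (C), at the host $S$ of $(i,\beta)$. Since $c(G)\le\beta$, all letters of $G$ of color $\ge\beta$ are in $X$. If $(i,\beta)$ is early, then $G$ includes a generator of type (B) at $S$, and the previous paragraph gives $T_i(S)\subseteq X$. Otherwise, $g_{i,\beta}\in X$, and both generators ending with this letter include $T_i(S)$. So $T_i(S)\subseteq X$ in both cases.

The only letters of $G$ not yet accounted for are tail letters preceding $e$. If there are any, then $e=f_{\beta,\delta}$, and they have the form $f_{\beta,\delta'}$ with $\delta'<_{r(\beta)}\delta$. In this case $G'$ is at the host of $(r(\beta),\delta)$. By Lemma~\ref{l:ord}(ii), $G'$ includes $W_{r(\beta),\delta'}$, which contains $f_{\beta,\delta'}$.
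\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Say that a letter $e$ \emph{forces} $e'$ if $\gamma_{e'}\le\gamma_e$. We use the following rule.
\begin{equation}\label{e:force}
\parbox{10.5cm}{If $G$ is a generator, $e\in G$, and some $Y\in L$ includes $G-e$ but omits $e$, then $e$ forces the last letter of $G$.}
\end{equation}
Indeed, $Y\cup G=Y+e$, so $\gamma_e$ collapses $[Y\wedge G,G]$. By \eqref{e:last} and Lemma~\ref{l:anti}, the proper feasible subset $Y\wedge G$ of $G$ omits the last letter of $G$. So this letter occurs on an edge of the collapsed interval.

Let $S=(b,\beta)$ be the host of $(i,\beta)$, and write $T=T_i(S)$. We apply \eqref{e:force} three times.

First, $u_{b,\beta}$ forces every letter of $W'_{i,\beta}$. To see this, take $Y=(T+v_{b,\beta})\cup W'_{i,\beta}$.

Second, the letters of the core $C_{i,\beta}$ force each other. For $e$ in the core, let $Y$ consist of $T$, $u_{b,\beta}$, $v_{b,\beta}$, and the letters that precede $e$ in $W_{i,\beta}$ or in $W'_{i,\beta}$. This set is feasible, and it contains all of $W'_{i,\beta}$ except $e$. Every other core letter follows $e$ in one of the two words, so \eqref{e:force} applies.

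Third, if $g_{i,\beta}$ exists, then it forces every letter of $W_{i,\beta}$. Let $Y$ be the largest feasible set omitting $g_{i,\beta}$. It includes $T+u_{b,\beta}$. It also contains every other letter of $W_{i,\beta}$, since each of them ends a generator of type (B) or a generator on another track.

Now $u_{b,\beta}$ belongs to $C_{h,\beta}$, where $h$ is the nearest class before $i$, in the cyclic order, that $\beta$ meets. By the first two observations, the letters of $C_{h,\beta}$ force those of $C_{i,\beta}$. Going around the cycle, we obtain that all core letters of color $\beta$ generate the same congruence. The only other letters of color $\beta$ are the $g_{i,\beta}$. They generate this congruence too, by the first and the third observations. Denote it by $\gamma_\beta$.

If $\beta<\alpha\in N$, then $g_{s(\alpha),\alpha}$ forces the tail letter $f_{\alpha,\beta}$. Hence $\gamma_\beta\le\gamma_\alpha$.

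If $\beta<a\in A_j$, let $G$ be the generator of type (B) ending with $u_{a,\beta}$. Let $Y$ be the union of $T_{j-1}(a)$ and of all generators on track $j$. Then $a\notin Y$, and $G-a\subseteq Y$ by Lemma~\ref{l:key}. Hence $\gamma_\beta\le\gamma_a$.

By Lemmas~\ref{l:guard} and \ref{l:col}(iii), $L$ represents $P$. By Lemma~\ref{l:anti} and \eqref{e:anti}, $L$ is diamond-free and semimodular, and $w(L)\le2k$.
\end{proof}

\section{Three-dimensional rectangular lattices}\label{s:rect}
\begin{proof}[Proof of Theorem~\ref{t:rect}]
We represent a poset $P=\{\beta_1,\dots,\beta_n\}$, indexed so that $\beta_t<\beta_s$ implies $t<s$. Let $q=n+1$, and let $V_t$ be a space of dimension $2q$ and color $\beta_t$. Write $V_{\le t}=V_1+\dots+V_t$. In $V_t$, choose vectors
\[x_{t,i},\ y_{t,i},\ z_{t,i}\quad(1\le i\le q)\qquad\text{and}\qquad e_{t,s}\quad(\beta_t<\beta_s)\]
such that any $2q$ of them are linearly independent.

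We form three sequences. The first lists the $x_{t,i}$ in lexicographic order, and the second lists the $y_{t,i}$ in the same way. The third lists, for $s=1,\dots,n$, the vectors $z_{s,1},\dots,z_{s,q}$ followed by the $e_{t,s}$ in increasing order of $t$. The generators are the spans of the nonempty initial segments. So every element $w$ of the resulting lattice $L$ is spanned by three initial segments. We claim that
\begin{equation}\label{e:sat}
\parbox{10cm}{if $w$ contains a chosen vector of $V_t$ that is in none of the three segments, then at least two segments have vectors in $V_t$, and $V_{\le t}\subseteq w$.}
\end{equation}
Indeed, the segments must contain at least $2q$ vectors of $V_t$, while a single sequence has fewer. A segment with a vector in $V_t$ has at least $q$ vectors in each earlier $V_{t'}$. This proves \eqref{e:sat}.

By \eqref{e:sat}, the span of one segment contains no chosen vector outside it. So the nonzero elements below a generator are generators from the same sequence. Hence $L$ is a three-dimensional rectangular lattice.

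To see that the generators are guarded, let $\pi_{c(G)}(G)\subseteq w$ and $v_G\in V_t$. If $v_G$ is in one of the segments spanning $w$, then $G\subseteq w$. Otherwise $V_{\le t}\subseteq w$. If $v_G$ is an $x$-, $y$-, or $z$-vector, then $G\subseteq V_{\le t}$, and we are done; only $v_G\in w$ was used here. If $v_G=e_{t,s}$, then $z_{s,q}\in w$. So $w$ includes the generator ending with $z_{s,q}$, and the remaining vectors of $G$ are in $V_{\le t}$.

Next, fix $t$, and let $1\le a\le q$. The element
\[V_{\le t-1}+\spn{x_{t,1},\dots,x_{t,a-1},\ y_{t,1},\dots,y_{t,q-a},\ z_{t,1},\dots,z_{t,q-1}}\]
of $L$ has codimension two in $V_{\le t}$. Adding $x_{t,a}$, $y_{t,q-a+1}$, or $z_{t,q}$ to it, we obtain the three atoms of a diamond. The edges $[G^-,G]$ belonging to these three vectors are up-perspective to edges of this diamond, so they generate the same congruence. This congruence, $\gamma_t$, does not depend on $a$, since $z_{t,q}$ does not. We obtain a maximal chain of $L$ by adding, for $t=1,\dots,n$, first the $x_{t,i}$ and then the $y_{t,i}$. By Lemma~\ref{l:col}(i), all edges of color $\beta_t$ generate $\gamma_t$.

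Finally, let $\beta_t<\beta_s$. Let $G_0$ and $G$ be the generators ending with $z_{s,q-1}$ and $e_{t,s}$, and let $w=G_0+V_{\le t}$. Then $[w,w+G]$ is an edge of color $\beta_s$, and $w\wedge G=G_0$. So $\gamma_s$ collapses $[G_0,G]$, which contains an edge of color $\beta_t$. Lemma~\ref{l:col}(iii) completes the proof.
\end{proof}

\section{Congruence-preserving semimodular extensions}\label{s:ext}
Let $K$ be as in Theorem~\ref{t:ext}. List its set of meet-irreducible elements as $\Mi K=\{m_1,\dots,m_r\}$, so that $m_s<m_t$ implies $s<t$. The symbols $m$ and $\kappa$ range over $\Mi K$, and $j$ ranges over $\Ji K$. As usual, $m\prec m^*$ and $j_*\prec j$. The colors come from $P=\Ji(\Con K)$. Put $c(m)=\con(m,m^*)$ and $c(j)=\con(j_*,j)$. Every color has the form $c(m)$.

Let $B_j=\{m:j_*\le m,\ j\nleq m\}$, and let $T_j$ be the set of maximal elements of $B_j$. The following facts are standard and immediate from the definitions.
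\begin{itemize}
\item If $m\in B_j$, then $c(m)\le c(j)$.
\item A maximal element $\kappa$ of $\{x\in K:j\nleq x\}$ is meet-irreducible, and $j\le\kappa^*$. Hence $c(\kappa)\ge c(j)$.
\item $T_j$ consists of those of these maximal elements that are above $j_*$. Hence $c(\kappa)=c(j)$ for $\kappa\in T_j$, and
\end{itemize}
\begin{equation}\label{e:T}
\text{if $j_*\le x$ and $x\nleq\kappa$ for all $\kappa\in T_j$, then $j\le x$.}
\end{equation}

\subsection{Adding two chains}
Take nonzero spaces $U_m$ of color $c(m)$, and let $U=\bigoplus_m U_m$. Define
\[\eps(x)=\sum\{U_m:x\nleq m\}\qquad(x\in K).\]
This is a join-preserving order embedding. It satisfies
\[\eps(m^*)=\eps(m)\oplus U_m\qquad\text{and}\qquad\eps(j)=\eps(j_*)\oplus\textstyle\sum_{m\in B_j}U_m.\]
Suppose that $U$ has a generating system, whose members we call \emph{inner} generators, such that
\begin{equation}\label{e:inner}
\parbox{10cm}{every $\eps(x)$ is a sum of inner generators, and an inner generator contained in $\eps(x)\cap\eps(y)$ is contained in $\eps(x\wedge y)$.}
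\end{equation}

Let $m=m_t$. By Lemma~\ref{l:sm}, there is a nonzero $h_t\in U_m$ such that $\eps(m)+\spn{h_t}$ is a sum of inner generators. Enlarge $U_m$ by one dimension to a space $V_t$ of the same color. Choose a basis $b_1,\dots,b_d$ of $V_t$, depending on $t$, such that
\[b_1+\dots+b_d=h_t\qquad\text{and}\qquad b_1,b_d\notin U_m.\]
To do so, extend $h_t$ to a basis $h_t,b_2,\dots,b_{d-1}$ of $U_m$, pick $b_1\notin U_m$, and solve for $b_d$. With $V_{\le t}=V_1+\dots+V_t$, the \emph{outer} generators of \emph{layer} $t$ are
\[
X_{t,a}=V_{\le t-1}+\spn{b_1,\dots,b_a},\qquad
Y_{t,a}=V_{\le t-1}+\spn{b_d,\dots,b_{d-a+1}}\qquad(1\le a\le d).
\]
All outer generators together form two chains. Let $L$ be the lattice of the inner and outer generators.

\begin{lemma}\label{l:two}
Assume \eqref{e:inner}. If the inner generators are guarded in $L$, then $L$ is a congruence-preserving extension of $\eps(K)\cong K$.
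\end{lemma}

\begin{proof}
No outer generator is contained in $U$. So $\eps(K)$ is a sublattice of $L$ by \eqref{e:inner}.

The vectors $b_1$ and $b_d$ of layer $t$ are outside $U+V_{\le t-1}$. So an element of $L$ containing one of them includes an outer generator of layer at least $t$, and hence it includes $V_{\le t-1}$. This shows that the outer generators are guarded.

Let $m=m_t$ and $\delta_t=\con(\eps(m),\eps(m)+\spn{h_t})$. For $1\le a<d$, consider
\[\eps(m)+V_{\le t-1}+\spn{b_i:i\notin\{a,a+1\}}\in L.\]
Adding $b_a$, $b_{a+1}$, or $h_t$ to it, we obtain the three atoms of a diamond. In the maximal chain formed by $0$ and the $X_{s,i}$, the edges that add $b_a$ and $b_{a+1}$ are up-perspective to edges of this diamond. So is the edge defining $\delta_t$. Hence all edges of this chain in layer $t$ generate $\delta_t$.

By Lemma~\ref{l:col}(i), $\Ji(\Con L)=\{\delta_1,\dots,\delta_r\}$. If $[x,y]$ is an edge of $L$ inside $[\eps(m),\eps(m^*)]$, then $y\subseteq x+V_{\le t}$ and $y\nsubseteq x+V_{\le t-1}$. By the same lemma, this edge generates $\delta_t$. Thus $\delta_t$ is the congruence of $L$ generated by $c(m_t)$.

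Consequently, $c(m_s)\le c(m_t)$ implies $\delta_s\le\delta_t$. The converse holds by Lemma~\ref{l:col}(ii). So the join-preserving map that sends a congruence of $K$ to the congruence it generates in $L$ is an isomorphism $\Con K\to\Con L$. Its inverse is restriction.
\end{proof}

\subsection{Choosing the inner generators}
\begin{proof}[Proof of Theorem~\ref{t:ext}(i)]
For each $j$, list $B_j\setminus T_j$ as $n_1,\dots,n_{q(j)}$, in the order inherited from $m_1,\dots,m_r$. Let $U_\kappa$ have a basis consisting of a vector $e_\kappa$ and of vectors $e_{\kappa,j,i}$, where $\kappa\in T_j$ and $0\le i\le q(j)$. Define the \emph{separators}
\[\sigma_{j,i}=\sum_{\kappa\in T_j}e_{\kappa,j,i}.\]
They have color $c(j)$. Consider the sequence
\[
\sigma_{j,0},\ U_{n_1},\ \sigma_{j,1},\ \dots,\ U_{n_{q(j)}},\ \sigma_{j,q(j)},\ (U_\kappa:\kappa\in T_j),
\]
in which each space stands for the list of its basis vectors. The inner generators \emph{of $j$} are the sums of $\eps(j_*)$ and the span of a nonempty initial segment. The last of them is $\eps(j)$. Going through $\Ji K$ in a linear extension, we obtain a generating system in which every $\eps(x)$ is a sum of generators.

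If a generator of $j$ is contained in $\eps(x)$, then $j_*\le x$ and $\sigma_{j,0}\in\eps(x)$. So $j\le x$ by \eqref{e:T}. This gives \eqref{e:inner}.

Each generator comes with a spanning list. For an inner one, this is the basis of $\eps(j_*)$ and the initial segment; for an outer one, it consists of vectors $b_i$. Suppose that such a list contains a basis vector of $U_\kappa$, or a vector $b_i$ from the layer of $\kappa$. Then the generator includes $U_m$ for all $m<\kappa$, by the order in which the spaces were listed. Among the other vectors in these lists, none has a nonzero $e_\kappa$-coordinate, and only $\sigma_{j,i}$ has a nonzero $e_{\kappa,j,i}$-coordinate. Let $G_{j,i}$ be the generator ending with $\sigma_{j,i}$. It follows that for $w\in L$,
\begin{align}
e_\kappa\in w\ &\Longrightarrow\ U_m\subseteq w\text{ for all }m<\kappa,\label{e:late1}\\
\sigma_{j,i}\in w\text{ and }G_{j,i}\nsubseteq w\ &\Longrightarrow\ U_m\subseteq w\text{ whenever }m<\kappa\in T_j.\label{e:late2}
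\end{align}

Let $G$ be a generator of $j$, and let $\pi_{c(G)}(G)\subseteq w\in L$. Since $c(G)\le c(j)$, every vector of $G$ of color $\ge c(j)$ is in $w$. Let $\sigma_{j,i}$ be the last separator in the segment of $G$. The vectors after it have color $c(G)$, so it suffices to show that $G_{j,i}\subseteq w$.

Suppose that this fails. By \eqref{e:late2}, $U_m\subseteq w$ for all $m\in B_j\setminus T_j$. Next, let $j_*\nleq m$, and choose $\kappa\ge m$ maximal with $j\nleq\kappa$. If $\kappa\in T_j$, then $m<\kappa$, and \eqref{e:late2} gives $U_m\subseteq w$. Otherwise, $U_\kappa\subseteq\eps(j_*)$ and $c(\kappa)\ge c(j)$. So $U_\kappa\subseteq w$, and $U_m\subseteq w$ by \eqref{e:late1}. Thus $\eps(j_*)\subseteq w$. The separators of $G_{j,i}$ are in $w$ as well. Hence $G_{j,i}\subseteq w$, a contradiction. So the inner generators are guarded, and Lemma~\ref{l:two} applies.

If $j<j'$, then all generators of $j$ are contained in $\eps(j'_*)$. So the inner generators are covered by $k$ chains, and $w(L)\le k+2$. The whole space has dimension at most $(n-1)(2+(n-1)^2)<n^3$. Every element of $L$ is a sum of at most one generator from each chain. Hence $|L|\le n^{3(k+2)}$.
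\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}(ii) and (iii)]
Now let $U_m=\spn{e_m}$ and $\sigma_j=\sum_{\kappa\in T_j}e_\kappa$. For each $j$ and each $\alpha\le c(j)$, start from
\[\pi_\alpha(\eps(j_*))+\sum_{\beta>\alpha}\pi_\beta(\eps(j)).\]
Add $\sigma_j$ if $\alpha=c(j)$. Then add, one by one, the vectors $e_m$ with $m\in B_j$ and $c(m)=\alpha$. The subspaces obtained after these steps are the inner generators of $(j,\alpha)$.

The process ends at $\pi_\alpha(\eps(j))$. For $\alpha\nleq c(j)$, we have $\pi_\alpha(\eps(j))=\pi_\alpha(\eps(j_*))$. By induction, upwards on $j$ and downwards on $\alpha$, we obtain a generating system in which all $\pi_\alpha(\eps(x))$, and hence all $\eps(x)$, are sums of generators. Each inner generator satisfies $\pi_{c(G)}(G)=G$, so it is guarded.

To verify the rest of \eqref{e:inner}, let $\theta$ be the largest congruence of $K$ with $\alpha\nleq\theta$. For $x,z\in K$,
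\begin{equation}\label{e:theta}
\pi_\alpha(\eps(z))\subseteq\eps(x)\iff z/\theta\le x/\theta.
\end{equation}
Indeed, the left side fails iff there is an $m$ with $x\le m$, $z\nleq m$, and $c(m)\nleq\theta$. If there is such an $m$, then $\theta$ cannot collapse $[x,x\vee z]$. Conversely, an uncollapsed edge of this interval is up-perspective to an edge $[m,m^*]$ with these properties.

Let $G\subseteq\eps(x)\cap\eps(y)$ be a generator of $(j,\alpha)$. It includes $\pi_\alpha(\eps(j_*))$, so $x\vee j_*\equiv x\pmod\theta$. It contains $\sigma_j$, so $j\le x\vee j_*$ by \eqref{e:T}. Thus $j/\theta\le x/\theta$, and the same holds for $y$. By \eqref{e:theta}, $G\subseteq\pi_\alpha(\eps(j))\subseteq\eps(x\wedge y)$. So Lemma~\ref{l:two} applies.

A sum of inner generators is spanned by some of the $e_m$ and some of the $\sigma_j$. So there are at most $4^{n-1}$ such sums. There are $3r+1\le3n$ sums of outer generators. This proves (ii).

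Finally, let $K$ be meet-semidistributive. For $\kappa,\kappa'\in T_j$, the equalities $j\wedge\kappa=j\wedge\kappa'=j_*$ give $j\nleq\kappa\vee\kappa'$, and so $\kappa=\kappa'$. Hence each $\sigma_j$ is a basis vector. The inner generators alone then generate an antimatroid $L_0$, which has $\eps(K)$ as a sublattice by \eqref{e:inner}. The edge $[\eps(m),\eps(m^*)]$ of $L_0$ has letter $e_m$. By \eqref{e:letter}, every join-irreducible congruence of $L_0$ is generated by some $c(m)$. As in the last paragraph of the proof of Lemma~\ref{l:two}, $L_0$ is a congruence-preserving extension of $\eps(K)$. The converse in (iii) follows from \eqref{e:anti}, since sublattices inherit meet-semidistributivity.
\end{proof}

\end{document}
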